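\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{notn}[defn]{Notation}
\newtheorem{rem}[defn]{Remark}

\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill $\diamondsuit$\medskip}

\begin{document}

\centerline{\Large\bf Bound-preserving embeddings of intervals}
\smallskip
\centerline{\Large\bf of the weak Bruhat order and of the Tamari lattices.}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\it L. Santocanale and F. Wehrung asked whether every closed interval of a Tamari lattice, of a permutohedron, or of the weak Bruhat order of a finite Coxeter group embeds into a lattice of the same family by a lattice morphism which preserves $0$ and $1$. We answer the three questions. Every non-trivial interval of a Tamari lattice has such an embedding into that same Tamari lattice. On the other hand, an explicit interval of the weak Bruhat order of $S_{26}$ has no such embedding into any permutohedron, and an explicit interval of $S_{101}$ has none into any finite Coxeter group. The latter failure occurs for the interval below $w$, for all but an exponentially small proportion of the permutations $w\in S_n$.}
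\bigskip

{\bf Introduction.} The weak Bruhat order turns every finite Coxeter group into a lattice (cf. \cite{BB}), which is called a {\it Coxeter lattice}. The one associated to the symmetric group $S_n$ is the {\it permutohedron} $P(n)$. In \cite{BW}, A. Bj\"orner and M. Wachs showed that the Tamari lattice $A(n)$ of planar binary trees with $n+1$ leaves is both a sublattice and a quotient of $P(n)$. In \cite{Re}, N. Reading extended this result to the Cambrian lattices of type $A$.

The problem of describing the sublattices of the Tamari lattices goes back to G. Gr\"atzer. In \cite{SW1} and \cite{SW2}, L. Santocanale and F.~Wehrung disproved a conjectural description due to W. Geyer \cite{Ge}, and obtained the following results:
\begin{enumerate}
\item Let ${\sf B}(m,n)$ be the lattice obtained by doubling a join of $m$ atoms in the Boolean lattice with $m+n$ atoms. It embeds into a Tamari lattice exactly when $\min(m,n)\leq 1$, and into a permutohedron exactly when $\min(m,n)\leq 2$.
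\item The permutohedra satisfy a non-trivial lattice identity, and their equational theory is decidable.
\end{enumerate}

These embeddings are not required to preserve the least and the greatest elements. Question (6) of \cite{SW1}, Section 13, asks whether every closed interval of a Tamari lattice (respectively, of a permutohedron) has a $(0,1)$-preserving lattice embedding into some Tamari lattice (respectively, permutohedron). Equivalently, it asks whether each sublattice of a member of the family is isomorphic to one which contains $0$ and $1$. The analogue for Coxeter lattices is stated there as open too. We know of no earlier answer in any of the three cases.

We settle them by proving that:
\begin{enumerate}
\item Every interval of $A(n)$ with at least two elements has a $(0,1)$-preserving embedding into $A(n)$ itself (Theorem \ref{tamari}).
\item There is an interval of $P(26)$ with no $(0,1)$-preserving embedding into any permutohedron (Theorem \ref{perm}).
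\item There is an interval of $P(101)$ with no $(0,1)$-preserving embedding into any Coxeter lattice. As $n$ grows, almost all the lower intervals of $P(n)$ have this property (Theorem \ref{cox} and Corollary \ref{generic}).
\end{enumerate}

The negative answers come from an implication between lattice equations with the constants $0$ and $1$, which holds in every permutohedron but not in all its intervals. Its building blocks, which we call forks, are modelled on the lattices ${\sf B}(2,m)$. The reduction to Cambrian lattices and the use of an inversion of minimal length are techniques of \cite{SW1}.

Section 1 collects the known facts that we need. Section 2 deals with Tamari lattices. In Section 3 we prove the implication and construct intervals where it fails. Section 4 extends the obstruction to all finite Coxeter groups; for the types $D$ and $E$ we use Y. Mizuno's description of the weak Bruhat order by torsion classes.

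\section{Weak Bruhat order and Cambrian lattices}

All lattices in this paper are finite. The basic properties of the weak Bruhat order may be found in \cite{BB}, Ch. 3.

\begin{notn}
\begin{enumerate}
\item The least and the greatest elements of a lattice are denoted by $0$ and $1$. A $(0,1)$-morphism is a map which preserves $\wedge$, $\vee$, $0$ and $1$. A $(0,1)$-embedding is an injective $(0,1)$-morphism. An interval $[a,b]$ is regarded as a lattice whose $0$ is $a$ and whose $1$ is $b$.
\item The elements of $\{1,\dots,n\}$ are called letters. An arc is a pair of letters $(i,k)$ with $i<k$, and its inner letters are the $j$ with $i<j<k$. The arc $(i,k)$ lies inside $(s,t)$ if $s\leq i<k\leq t$.
\item A path from $i$ to $k$ is a sequence of letters $i=j_0<\dots<j_m=k$, and its steps are the arcs $(j_{h-1},j_h)$. For any set of arcs $x$, the statement $(i,i)\in x$ is true by convention.
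\end{enumerate}
\end{notn}

We write a permutation as a word, and identify it with the set of arcs $(i,k)$ such that $k$ stands to the left of $i$. With this identification, $P(n)$ is ordered by inclusion, $0$ is empty, $1$ is the set of all arcs, and an element differs from each of its covers by one arc.

The join of a family in $P(n)$ is the transitive closure of its union. So, an arc $(i,k)$ belongs to the join if, and only if, some path from $i$ to $k$ has all its steps in the union. In particular, an arc $(h,h+1)$ belongs to $x\vee y$ only if it belongs to $x$ or to $y$.

The elements of $P(n)$ all of whose arcs lie inside $(c+1,c+m)$ form a lower interval of $P(n)$, which we identify with $P(m)$.

\begin{defn}
Let $U\subseteq\{1,\dots,n\}$. The letters in $U$ are called up, and the other ones down. We denote by $A_U(n)$ the set of all transitive sets of arcs $x$ such that, for each $(i,k)\in x$ and each inner letter $j$ of $(i,k)$:
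\begin{enumerate}
\item if $j$ is up, then $(i,j)\in x$,
\item if $j$ is down, then $(j,k)\in x$.
\end{enumerate}
\end{defn}

The posets $A_U(n)$ are the Cambrian lattices of type $A$. The next result is contained in \cite{Re} and, in the present notation, in \cite{SW1}.

\begin{prop}\label{known}
\begin{enumerate}
\item The set $A_U(n)$ is a sublattice of $P(n)$ which contains $0$ and $1$. The meet of two of its elements is their intersection.
\item The map $\pi_U:P(n)\rightarrow A_U(n)$, which sends $x$ to the largest element of $A_U(n)$ contained in $x$, is a $(0,1)$-morphism.
\item If $\pi_U(x)=\pi_U(y)$ for all $U$, then $x=y$.
\end{enumerate}
\end{prop}

\begin{rem}\label{valley}
Let $x\in A_U(n)$ and $(i,k)\in x$. If $d<u$ are inner letters of $(i,k)$, with $d$ down and $u$ up, then $(d,k)\in x$, and hence $(d,u)\in x$.
\end{rem}

\section{Tamari lattices}

When all the letters are up, $A_U(n)$ is the Tamari lattice $A(n)$ (cf. \cite{BW}, \cite{SW1}). The reflection of planar binary trees shows that $A(n)$ is isomorphic to its opposite lattice.

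For $x\in A(n)$ and a letter $i$, let $e_x(i)$ be the largest $k\geq i$ such that $(i,k)\in x$. For $k\geq i$, we have $(i,k)\in x$ if, and only if, $k\leq e_x(i)$. By transitivity,
\begin{equation}\label{noexit}
\mbox{no arc $(j,k)$ of $x$ satisfies}\quad i\leq j\leq e_x(i)<k.
\end{equation}

\begin{defn}
Fix $b\neq 0$ in $A(n)$. For $2\leq j\leq n$, we choose an arc $c_j\in b$ as follows:
\begin{enumerate}
\item If some arc of $b$ ends at $j$, then $c_j$ is the shortest arc of $b$ which ends at $j$.
\item Otherwise, $c_j$ is any arc of $b$ of the form $(h,h+1)$.
\end{enumerate}
For $x\in[0,b]$, let $g(x)$ be the transitive closure of
$$x\cup\{(j-1,j)\ :\ c_j\in x\}.$$
\end{defn}

An arc as in the second case exists because $b$ is not empty. Each set $\{(j-1,j)\}$ belongs to $A(n)$, so $g(x)$ belongs to $A(n)$.

\begin{lem}\label{descr}
Let $x\in[0,b]$ and let $(i,k)$ be an arc.
\begin{enumerate}
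\item Suppose that $(i,k)\in b$. Then $(i,k)\in g(x)$ if, and only if, $(i,k)\in x$.
\item Suppose that $(i,k)\notin b$, and let $m:=e_b(i)$. Then $(i,k)\in g(x)$ if, and only if,
$$(i,m)\in x,\qquad c_{m+1}\in x\qquad\mbox{and}\qquad (m+1,k)\in g(x).$$
\end{enumerate}
\end{lem}

\pf In both cases the condition is clearly sufficient. Assume that $(i,k)\in g(x)$, and fix a path from $i$ to $k$ whose steps belong to $x\cup\{(j-1,j):c_j\in x\}$.

1. Suppose that $m:=e_x(i)$ is smaller than $k$. Some step of the path starts in $\{i,\dots,m\}$ and ends beyond $m$. By (\ref{noexit}) it is not in $x$, so it is $(m,m+1)$, and $c_{m+1}\in x$. From $(i,k)\in b$ we get $(i,m+1)\in b$. Hence $c_{m+1}=(j,m+1)$, with $i\leq j\leq m$. This arc of $x$ contradicts (\ref{noexit}).

2. Here $m<k$, and again some step starts in $\{i,\dots,m\}$ and ends beyond $m$. By (\ref{noexit}) it is not in $b$, so it is $(m,m+1)$, and $c_{m+1}\in x$. The two remaining parts of the path give $(i,m)\in g(x)$ and $(m+1,k)\in g(x)$. Since $(i,m)\in b$, the first point implies $(i,m)\in x$. \epf

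\begin{prop}\label{top}
The map $g:[0,b]\rightarrow A(n)$ is a $(0,1)$-embedding.
\end{prop}

\pf We have $g(0)=0$. The element $g(b)$ contains all the arcs $(j-1,j)$, so $g(b)=1$. The first point of Lemma \ref{descr} says that $g(x)\cap b=x$, so $g$ is injective.

A path which joins the two ends of $c_j$ and has its steps in $b$ consists of a single step. This is obvious when $c_j=(h,h+1)$. In the other case, the last step is an arc of $b$ which ends at $j$, and it cannot be shorter than $c_j$. So, for $x,y\in[0,b]$, the arc $c_j$ belongs to $x\vee y$ if, and only if, it belongs to $x\cup y$. It follows that $g(x\vee y)=g(x)\vee g(y)$.

Since $g$ is increasing, $g(x\cap y)\subseteq g(x)\cap g(y)$. Conversely, let $(i,k)\in g(x)\cap g(y)$. We prove that $(i,k)\in g(x\cap y)$ by induction on $k-i$. If $(i,k)\in b$, this follows from the first point of Lemma \ref{descr}. If not, the second point shows that $(i,m)$ and $c_{m+1}$ belong to $x\cap y$, and that $(m+1,k)$ belongs to $g(x)\cap g(y)$. By induction $(m+1,k)\in g(x\cap y)$, and therefore $(i,k)\in g(x\cap y)$. \epf

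\begin{thm}\label{tamari}
For all $a<b$ in $A(n)$, the interval $[a,b]$ has a $(0,1)$-embedding into $A(n)$.
\end{thm}

\pf The map $g$ restricts to a $(0,1)$-embedding of $[a,b]$ into $[g(a),1]$, and $g(a)\neq 1$. Applying Proposition \ref{top} to the opposite lattice of $A(n)$, we get a $(0,1)$-embedding of $[g(a),1]$ into $A(n)$. The composite of both maps is the required embedding. \epf

An interval with one element is isomorphic to $A(1)$, so the question for Tamari lattices has a positive answer. Restricting the embedding of Theorem \ref{tamari} to a sublattice with least element $a$ and greatest element $b$, we obtain:

\begin{cor}
Every sublattice of $A(n)$ with at least two elements has a $(0,1)$-embedding into $A(n)$.
\end{cor}

This applies to the $\nu$-Tamari lattices, which are intervals of Tamari lattices by \cite{PV}.

\section{Symmetric groups}

\subsection{Forks and critical arcs}

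\begin{defn}
Let $m\geq 2$. A fork of width $m$ in a lattice is a family of elements $(l,r,p;b_1,\dots,b_m)$ such that, with $p^-:=l\vee r$,
\begin{itemize}
\item[{\rm (F1)}] $l\wedge r=0$,
\item[{\rm (F2)}] $p\wedge(l\vee b_\alpha)=l$ and $p\wedge(r\vee b_\alpha)=r$, for all $\alpha$,
\item[{\rm (F3)}] $(p^-\vee b_\alpha)\wedge(p^-\vee b_\beta)=p$, for all $\alpha\neq\beta$.
\end{itemize}
\end{defn}

From (F3) we get $p^-\leq p\leq p^-\vee b_\alpha$. From (F1) and (F2) we get
\begin{equation}\label{disj}
p\wedge b_\alpha=0.
\end{equation}

\begin{defn}
Consider a fork in $A_U(n)$.
\begin{enumerate}
\item A critical arc of the fork is an arc of $p\setminus p^-$ inside which no other arc of $p\setminus p^-$ lies.
\item A bridge of an arc $(s,t)$ is an arc $(i,k)$ inside $(s,t)$ such that $i$ is up or equal to $s$, and $k$ is down or equal to $t$.
\end{enumerate}
\end{defn}

There is a critical arc inside every arc of $p\setminus p^-$.

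\begin{lem}\label{crit}
Let $(s,t)$ be a critical arc of a fork $(l,r,p;b_1,\dots,b_m)$ in $A_U(n)$.
\begin{enumerate}
\item If $(i,k)$ is a bridge of $(s,t)$, then $(s,i)\in p^-$ and $(k,t)\in p^-$.
\item Each $b_\alpha$ contains a bridge $(i_\alpha,k_\alpha)$ of $(s,t)$.
\item For any choice of these bridges, there exist $\sigma,\tau\in\{l,r\}$ such that $(s,i_\alpha)\in\sigma$ for all $\alpha$ but at most one, and $(k_\alpha,t)\in\tau$ for all $\alpha$ but at most one.
\end{enumerate}
\end{lem}

\pf 1. If $i\neq s$, then $i$ is an inner letter of $(s,t)$ which is up, so $(s,i)\in p$. Since $(s,t)$ is critical, $(s,i)\in p^-$. The argument for $(k,t)$ is symmetric.

2. As $p\leq p^-\vee b_\alpha$, there is a path from $s$ to $t$ with steps in $p^-\cup b_\alpha$. Its first step which ends at $t$ or at a down letter is a bridge. If this step were in $p^-$, the first point would give $(s,t)\in p^-$. So it is in $b_\alpha$.

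3. Choose $\alpha$ with $i_\alpha$ as large as possible. If $i_\alpha=s$, any $\sigma$ will do. Otherwise $(s,i_\alpha)\in l\vee r$, so there is a path from $s$ to $i_\alpha$ with steps in $l\cup r$. Let $(s,j)$ be its first step, and let $\sigma\in\{l,r\}$ contain it. The rest of the path shows that $(j,i_\alpha)\in p^-$.

Let $\beta\neq\alpha$, and suppose that $j<i_\beta$. The letter $i_\beta$ is up and $i_\beta\leq i_\alpha$, so $(j,i_\beta)\in p^-$. Using the two bridges and the first point, we get
$$(j,t)\in(p^-\vee b_\alpha)\cap(p^-\vee b_\beta)=p.$$
Since $s<j$ and $(s,t)$ is critical, $(j,t)\in p^-$. Then $(s,t)\in p^-$, a contradiction.

So $i_\beta\leq j$. As $(s,j)\in\sigma$, and $i_\beta$ is up or equal to $s$, we conclude that $(s,i_\beta)\in\sigma$. The element $\tau$ is obtained symmetrically, choosing $k_\alpha$ as small as possible. \epf

The next statement is a local form of the fact, proved in \cite{SW1}, that ${\sf B}(2,2)$ does not embed into any Tamari lattice.

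\begin{cor}\label{both}
A critical arc of a fork in $A_U(n)$ has an inner letter which is up and an inner letter which is down.
\end{cor}

\pf Suppose that no inner letter of the critical arc $(s,t)$ is down. In Lemma \ref{crit} we have then $k_\alpha=t$ for all $\alpha$. Since $m\geq 2$, some $\alpha$ satisfies $(s,i_\alpha)\in\sigma$. By (F2),
$$(s,t)\in p\cap(\sigma\vee b_\alpha)=\sigma\subseteq p^-,$$
a contradiction. The other assertion is symmetric. \epf

\subsection{Double forks}

\begin{defn}
A double fork in a lattice consists of a fork
$$(l,r,p;p_1,p_2,p_3,p_4),$$
called the outer fork, of four forks $(l_\alpha,r_\alpha,p_\alpha;b_\alpha,b'_\alpha)$ of width $2$, called the inner forks, and of four elements $y_\alpha$, such that, with $p_\alpha^-:=l_\alpha\vee r_\alpha$,
\begin{itemize}
\item[{\rm (D1)}] $p\wedge(p^-\vee p_\alpha^-)=p^-$, for all $\alpha$,
\item[{\rm (D2)}] $p_\alpha\wedge y_\alpha=p_\alpha^-$, for all $\alpha$,
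\item[{\rm (D3)}] $y_\alpha\vee y_\beta=1$, for all $\alpha\neq\beta$.
\end{itemize}
\end{defn}

All the conditions are equations in $\wedge$, $\vee$, $0$ and $1$. So, the image of a double fork under a $(0,1)$-morphism is a double fork.

\begin{prop}\label{collapse}
Every double fork in a permutohedron satisfies $p=p^-$.
\end{prop}

\pf By Proposition \ref{known}, it is enough to consider a double fork in some $A_U(n)$. Suppose that $p\neq p^-$, and let $(s,t)$ be a critical arc of the outer fork. Lemma \ref{crit} gives bridges $(i_\gamma,k_\gamma)\in p_\gamma$ and elements $\sigma,\tau\in\{l,r\}$. Since the width is $4$, there are two indices $\alpha\neq\beta$ such that
$$(s,i_\gamma)\in\sigma\quad\mbox{and}\quad(k_\gamma,t)\in\tau,\qquad\mbox{for }\gamma\in\{\alpha,\beta\}.$$
In the rest of the proof, $\gamma$ denotes either of these two indices.

\medskip\noindent a) {\it The two bridges overlap.}

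If $\sigma=\tau$ or $k_\gamma=t$, then $(s,t)$ belongs to $p\cap(\sigma\vee p_\gamma)=\sigma$. If $i_\gamma=s$, then it belongs to $p\cap(\tau\vee p_\gamma)=\tau$. Both are impossible, because $(s,t)\notin p^-$. Hence $\sigma\cap\tau=l\cap r$ is empty, and $i_\gamma$ and $k_\gamma$ are inner letters of $(s,t)$, the first one up and the second one down.

Suppose that $k_\alpha<i_\beta$. From $(s,i_\beta)\in\sigma$ we get $(k_\alpha,i_\beta)\in\sigma$, and from $(k_\alpha,t)\in\tau$ we get $(k_\alpha,i_\beta)\in\tau$. This is impossible, so $i_\beta<k_\alpha$. In the same way $i_\alpha<k_\beta$.

Thus the up letter $\max(i_\alpha,i_\beta)$ is smaller than the down letter $\min(k_\alpha,k_\beta)$. It follows that there is an arc $(h,h+1)$ inside both bridges, with $h$ up and $h+1$ down.

\medskip\noindent b) {\it The letters $i_\gamma,\dots,h$ are up, and the letters $h+1,\dots,k_\gamma$ are down.}

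Otherwise $(i_\gamma,k_\gamma)$ has inner letters $d<u$, with $d$ down and $u$ up. They are inner letters of $(s,t)$ too. By Remark \ref{valley}, the arc $(d,u)$ belongs to $p\cap p_\gamma$, which contradicts (\ref{disj}).

\medskip\noindent c) {\it The arc $(h,h+1)$ does not belong to $y_\gamma$.}

If $(i_\gamma,k_\gamma)$ were in $p_\gamma^-$, then $(s,t)$ would be in $p\cap(p^-\vee p_\gamma^-)$, which is $p^-$ by (D1). So $(i_\gamma,k_\gamma)\in p_\gamma\setminus p_\gamma^-$, and there is a critical arc $(s',t')$ of the inner fork of index $\gamma$ inside $(i_\gamma,k_\gamma)$.

By Corollary \ref{both} and b), we have $s'<h$ and $h+1<t'$. So $(h,h+1)$ is a bridge of $(s',t')$, and Lemma \ref{crit} shows that $(s',h)$ and $(h+1,t')$ belong to $p_\gamma^-$. By (D2), they belong to $y_\gamma$. If $(h,h+1)$ belonged to $y_\gamma$ too, we would get $(s',t')\in p_\gamma\cap y_\gamma=p_\gamma^-$, which is false.

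\medskip By c), the arc $(h,h+1)$ belongs neither to $y_\alpha$ nor to $y_\beta$. So it does not belong to $y_\alpha\vee y_\beta$, in contradiction with (D3). \epf

\subsection{Intervals which contain a double fork}

For $I\subseteq\{1,\dots,13\}$ and $K\subseteq\{14,\dots,26\}$, let $E(I,K)$ be the set of arcs $(i,k)$ on the letters $1,\dots,26$ which satisfy the two conditions:
$$i\in I\ \mbox{ whenever }\ i\leq 13,\qquad k\in K\ \mbox{ whenever }\ k\geq 14.$$
One condition concerns the first letter only and the other one the last letter only, so $E(I,K)$ is transitive. For the same reason it belongs to $A_U(26)$, for $U=\{1,\dots,13\}$. We have that
$$E(I,K)\wedge E(I',K')=E(I\cap I',K\cap K')\qquad\mbox{and}\qquad E(\emptyset,\emptyset)=0.$$
We omit the braces around sets with one element.

\begin{lem}\label{forks}
Let $m\geq 2$ and $i\leq 13<k\leq 26$. Let $i_1,\dots,i_m$ be distinct letters in $\{i+1,\dots,13\}$, and let $k_1,\dots,k_m$ be distinct letters in $\{14,\dots,k-1\}$. The elements
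$$l=E(i,\emptyset),\quad r=E(\emptyset,k),\quad p=E(i,k),\quad b_\alpha=E(i_\alpha,k_\alpha)$$
form a fork in $P(26)$, for which $p^-=l\cup r=p\setminus\{(i,k)\}$.
\end{lem}

\pf The set $l$ consists of the arcs $(i,j)$ with $j\leq 13$, and $r$ of the arcs $(j,k)$ with $j\geq 14$. Their union is transitive and equals $p\setminus\{(i,k)\}$. Condition (F1) is clear.

The element $l\vee b_\alpha$ is contained in $E(\{i,i_\alpha\},k_\alpha)$, whose meet with $p$ is $l$. This gives the first equality of (F2), and the second one is symmetric.

Finally, $p^-\vee b_\alpha=E(\{i,i_\alpha\},\{k,k_\alpha\})$. Indeed, the right hand side contains $p^-\cup b_\alpha$, and its other arcs are $(i,k_\alpha)$, $(i_\alpha,k)$ and $(i,k)$, which are obtained from the path $i<i_\alpha<k_\alpha<k$. The meet of two of these elements is $E(i,k)$, which proves (F3). \epf

\begin{defn}
Let $\theta\in S_{26}$ be the word obtained by concatenating
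$$(26),\quad(25,24,23,13,12,11),\quad(22,21,20,10,9,8),$$
$$(19,18,17,7,6,5),\quad(16,15,14,4,3,2),\quad(1).$$
A permutation $w\in S_n$ contains $\theta$ at $c$, for $0\leq c\leq n-26$, if the letters $c+1,\dots,c+26$ appear in $w$ in the order $c+\theta(1),\dots,c+\theta(26)$. They need not occupy consecutive positions.
\end{defn}

\begin{prop}\label{example}
If $w\in S_n$ contains $\theta$ at $c$, then the interval $[0,w]$ of $P(n)$ has a double fork such that all the arcs of $p$ lie inside $(c+1,c+26)$, and
$$p\setminus p^-=\{(c+1,c+26)\}.$$
\end{prop}

\pf We subtract $c$ from the names of all the letters. The five forks are given by Lemma \ref{forks}:
\begin{enumerate}
\item For the outer fork, $p=E(1,26)$ and $p_\alpha=E(3\alpha-1,3\alpha+13)$, where $1\leq\alpha\leq 4$.
\item For the inner fork built on $p_\alpha$, we take $b_\alpha=E(3\alpha,3\alpha+12)$ and $b'_\alpha=E(3\alpha+1,3\alpha+11)$.
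\end{enumerate}

In $\theta$, the letters $\leq 13$ appear in decreasing order, and so do the letters $\geq 14$. The letter $26$ precedes $1$, and the four blocks of length six are
$$(3\alpha+13,\ 3\alpha+12,\ 3\alpha+11,\ 3\alpha+1,\ 3\alpha,\ 3\alpha-1),\qquad\alpha=4,3,2,1.$$
So all the elements of the five forks are contained in $w$.

No arc of $p^-\cup p_\alpha^-$ goes from a letter $\leq 13$ to a letter $\geq 14$. Hence $(1,26)\notin p^-\vee p_\alpha^-$. Since $p\setminus p^-=\{(1,26)\}$, condition (D1) holds.

Let $v_\alpha$ be the factor of the word $w$ which starts at the letter $3\alpha+13$ and ends at the letter $3\alpha-1$. These four factors are pairwise disjoint. Let $x_\alpha$ be the permutation obtained from $w$ by rearranging $v_\alpha$ in increasing order. Its arcs are the arcs of $w$ whose two ends are not both in $v_\alpha$. Define
$$y_\alpha:=x_\alpha\vee p_\alpha^-\in[0,w].$$
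For $\alpha\neq\beta$ we have $x_\alpha\cup x_\beta=w$, so (D3) holds in $[0,w]$.

It remains to prove (D2). The elements $p_\alpha$ and $p_\alpha^-$ differ only by the arc $(3\alpha-1,3\alpha+13)$, so we must see that this arc is not in $y_\alpha$. Suppose that there is a path from $3\alpha-1$ to $3\alpha+13$ with steps in $x_\alpha\cup p_\alpha^-$. Each step is an arc of $w$, so the path moves from right to left in the word $w$, and all its letters are in $v_\alpha$. Then no step belongs to $x_\alpha$. By transitivity $(3\alpha-1,3\alpha+13)\in p_\alpha^-$, which is false. \epf

\begin{thm}\label{perm}
If $w\in S_n$ contains $\theta$ at some $c$, then the interval $[0,w]$ has no $(0,1)$-embedding into any permutohedron. In particular, this holds for the interval $[0,\theta]$ of $P(26)$.
\end{thm}

\pf A $(0,1)$-morphism $f$ from $[0,w]$ to a permutohedron sends the double fork of Proposition \ref{example} to a double fork. By Proposition \ref{collapse} we have $f(p)=f(p^-)$, while $p\neq p^-$. \epf

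\begin{rem}
For $U=\{1,\dots,13\}$, the map $\pi_U$ fixes $p$ and $p^-$, and sends the double fork of $[0,\theta]$ to a double fork of the interval $[0,\pi_U(\theta)]$ of $A_U(26)$. So this interval has no $(0,1)$-embedding into any permutohedron either. Thus Theorem \ref{tamari} does not extend to all the Cambrian lattices of type $A$.
\end{rem}

\section{Finite Coxeter groups}

A Coxeter lattice is the product of the lattices of its irreducible components. An irreducible finite Coxeter group has rank at most $4$, or else is of type $A$, $B$, $D$ or $E$.

\subsection{Small ranks and types $A$ and $B$}

\begin{lem}\label{small}
Let $L$ be a Coxeter lattice of type $A$, of type $B$, or of rank at most $4$. Every double fork in $L$ satisfies $p=p^-$.
\end{lem}

\pf Type $A$ is Proposition \ref{collapse}. The lattice of type $B_n$ is isomorphic to the sublattice of centrally symmetric permutations in $P(2n)$ (cf. \cite{Re}), which contains $0$ and $1$. So the same Proposition applies.

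Suppose that the rank is at most $4$ and that $p^-<p$. We have $p<p^-\vee p_\alpha$ for all $\alpha$. Indeed, equality would imply $p_\alpha\leq p$, hence $p_\alpha=0$ by (\ref{disj}), and then $p=p^-$. Choose an upper cover of $p$ below each $p^-\vee p_\alpha$. By (F3), these four covers are distinct. Since $p$ also has a lower cover, it has at least five neighbours in the Hasse diagram. But the number of neighbours of each element of a Coxeter lattice is the rank of the group. \epf

\subsection{Torsion classes}

Let $\Delta$ be a Dynkin diagram of type $A$, $D$ or $E$, and let $\Pi_\Delta$ be its preprojective algebra over $\mathbb C$. All modules are finite dimensional. A {\it torsion class} is a class of modules which contains the zero module and is closed under quotients and extensions. The torsion classes, ordered by inclusion, form a lattice ${\rm tors}\,\Pi_\Delta$. Its meet is the intersection. The join of a family consists of the modules having a filtration in which each factor belongs to some member of the family. A {\it brick} is a non-zero module all of whose non-zero endomorphisms are invertible.

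We need two known results. The first one is due to Y. Mizuno \cite{Mi}. The second one follows from W. Crawley-Boevey's formula \cite{CB}, Lemma 1, which shows that the dimension vector $d$ of a brick satisfies $(d,d)\leq 2$. Both are discussed in \cite{IRRT}.

\begin{prop}\label{preproj}
\begin{enumerate}
\item The lattice ${\rm tors}\,\Pi_\Delta$ is isomorphic to the Coxeter lattice of type $\Delta$.
\item The dimension vector of a brick over $\Pi_\Delta$ is a positive root.
\end{enumerate}
\end{prop}

Suppose that $\Delta$ is of type $D_N$ or $E_N$, and let $v$ be a leaf of $\Delta$ adjacent to the branch vertex. The diagram $\Delta\setminus\{v\}$ is of type $A_{N-1}$. The coefficient of $v$ in the highest root is $1$, $2$, $2$ and $3$ for $D_N$, $E_6$, $E_7$ and $E_8$, respectively. Denoting by $X_v$ the component of a module $X$ at $v$, we get
\begin{equation}\label{three}
\dim X_v\leq 3,\qquad\mbox{for every brick }X.
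\end{equation}

\begin{rem}\label{restr}
The modules with $X_v=0$ are the modules over $\Pi_{\Delta\setminus\{v\}}$. They are closed under submodules, quotients and extensions. So, by the description of meets and joins above,
$$\rho({\cal T}):=\{X\in{\cal T}\ :\ X_v=0\}$$
defines a $(0,1)$-morphism from ${\rm tors}\,\Pi_\Delta$ to ${\rm tors}\,\Pi_{\Delta\setminus\{v\}}\cong P(N)$.
\end{rem}

\subsection{Embeddings into Coxeter lattices}

The word $\theta$ starts with its largest letter and ends with its smallest one. So, four translates of $\theta$ may be glued along their end letters. This gives a permutation $\Theta\in S_{101}$ which contains $\theta$ at $0$, $25$, $50$ and $75$.

\begin{thm}\label{cox}
If $w\in S_n$ contains $\theta$ at $c$, $c+25$, $c+50$ and $c+75$, then the interval $[0,w]$ has no $(0,1)$-embedding into any Coxeter lattice. In particular, this holds for the interval $[0,\Theta]$ of $P(101)$.
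\end{thm}

\pf Again, we subtract $c$ from the names of the letters. Proposition \ref{example} gives four double forks in $[0,w]$. For $1\leq\nu\leq 4$, denote by $q_\nu$ and $q_\nu^-$ the elements $p$ and $p^-$ of the $\nu$-th one. All their arcs lie inside $(25\nu-24,25\nu+1)$, and this arc belongs to $q_\nu\setminus q_\nu^-$. Define
$$z:=q_1\vee q_2\vee q_3\vee q_4\qquad\mbox{and}\qquad z_\nu:=q_\nu^-\vee\bigvee_{\mu\neq\nu}q_\mu.$$
The arc $(1,101)$ belongs to $z$. Every path from $1$ to $101$ with steps in the $q_\mu$ passes through $26$, $51$ and $76$, so $(1,101)\notin z_\nu$.

Let $q$ be minimal among the elements of $[0,z]$ which contain $(1,101)$, and let $q^-$ be a lower cover of $q$. By minimality, $q^-=q\setminus\{(1,101)\}$. Hence
\begin{equation}\label{long}
q\leq z\qquad\mbox{and}\qquad q\wedge z_\nu\leq q^-,\quad\mbox{for }1\leq\nu\leq 4.
\end{equation}

We show that $f(q)=f(q^-)$ for every $(0,1)$-morphism $f$ from $[0,w]$ to a Coxeter lattice $L$. Composing with the projections, we may assume that the Coxeter group is irreducible.

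\medskip\noindent a) Suppose that $L$ is one of the lattices of Lemma \ref{small}. Then $f(q_1)=f(q_1^-)$, so $f(z)=f(z_1)$. By (\ref{long}), $f(q)=f(q\wedge z_1)\leq f(q^-)$.

\medskip\noindent b) Suppose that $L={\rm tors}\,\Pi_\Delta$, with $\Delta$ of type $D$ or $E$, and that $f(q)\neq f(q^-)$. Let $X$ be a module of least dimension in $f(q)\setminus f(q^-)$.

The module $X$ is a brick. Indeed, let $Y$ be the image of a non-zero endomorphism which is not invertible. Both $Y$ and $X/Y$ are proper quotients of $X$, so they belong to $f(q^-)$. Then $X$ belongs to $f(q^-)$ too, which is false.

Since $X\in f(z)$, it has a filtration whose factors may be labelled by $1,2,3,4$ in such a way that each factor with label $\nu$ belongs to $f(q_\nu)$. By (\ref{long}), the module $X$ does not belong to $f(z_\nu)$. So, for each $\nu$, some factor $Y_\nu$ with label $\nu$ does not belong to $f(q_\nu^-)$.

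We have found four different factors of the filtration. By (\ref{three}), one of them, say $Y_\nu$, has a zero component at $v$. With the notation of Remark \ref{restr}, this implies
$$\rho(f(q_\nu))\neq\rho(f(q_\nu^-)).$$
But $\rho\circ f$ is a $(0,1)$-morphism from $[0,w]$ to a permutohedron, so this contradicts Proposition \ref{collapse}. \epf

\begin{cor}\label{generic}
The proportion of the permutations $w\in S_n$ such that $[0,w]$ has a $(0,1)$-embedding into some Coxeter lattice is at most
$$\Big(1-\frac{1}{101!}\Big)^{\lfloor n/101\rfloor}.$$
\end{cor}

\pf Choose $\lfloor n/101\rfloor$ disjoint sets of $101$ consecutive letters. For a uniformly distributed $w$, the relative orders of these sets are independent and uniformly distributed. If one of them is the order given by $\Theta$, then Theorem \ref{cox} applies. \epf

\bigskip

\noindent{\bf Final comment.} Every interval of $P(n)$ is isomorphic to a lower interval of $P(n)$, and also to an upper one (cf. \cite{BB}, Ch. 3). So each of the two bounds can always be preserved separately. The obstruction appears only when both are prescribed, and the definition of a double fork uses both of them, in (F1) and in (D3).

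The implication of Proposition \ref{collapse} cannot be replaced by an identity. Indeed, any interval $I$ of $P(n)$ is the image of the sublattice $I\cup\{0,1\}$ under a $(0,1)$-morphism, so it satisfies all the identities of $P(n)$, including those with constants.

We do not claim that $26$ and $101$ are the least numbers of letters for which the conclusions of Theorems \ref{perm} and \ref{cox} hold.

\end{document}
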